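\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\ic}{\operatorname{ic}}
\newcommand{\mic}{\operatorname{ic}^{\pm}}

\begin{document}

\title{How Many Lengths Does an Interval Graph Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interval count of an interval graph is the least number of different lengths in an interval representation.
We prove three results about it.
First, it is bounded in terms of the clique number $\omega$ alone: $36\omega^3$ lengths always suffice, and about $\omega^2/8$ lengths can be necessary.
Second, deleting one vertex can lower the interval count from at least $3k$ to at most $2k+2$, which proves a conjecture of Trotter from 1988.
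Third, interval count $k$ requires at least $\frac{20}{7}k-2$ vertices.
Fishburn proved the lower bound $2k$ in 1985 and conjectured that the truth is $3k-2$; we come within five percent of this conjecture but do not settle it.
Our constructions remain valid if open and half-open intervals are allowed.

\bigskip

\noindent {\bf Keywords:} interval graph; interval order; interval count; mixed unit interval graph
\end{abstract}

\section{Introduction}
An \textit{interval representation} of a graph assigns a real interval to each vertex, in such a way that the edges are exactly the intersecting pairs.
Roberts \cite{roberts} showed that an interval graph can be represented by closed intervals of a single length precisely when it has no induced $K_{1,3}$.
Rautenbach and Szwarcfiter \cite{rs} and Dourado et al.\ \cite{dlprs} asked what is gained if the intervals may also be open or half-open.
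Joos \cite{joos} and, independently, Shuchat et al.\ \cite{sstw} answered this with a list of forbidden induced subgraphs.

These theorems describe the first case of a question that goes back to Graham: how many different lengths does an interval graph need?
This number is the \textit{interval count}; see Chapter 9 of Fishburn's book \cite{fishburn} and the survey \cite{survey}.
Little is known about it beyond one length \cite{bkl1,bkl2}.
A chain of $k$ intervals that is nested in every representation forces $k$ lengths.
But Fishburn \cite{fishburn} showed that the interval count can be arbitrarily large even when no three intervals need to be nested (see also \cite{kos}).
So nesting does not control the interval count, and it is natural to ask what does.

We show that the clique number does.
Every interval graph with clique number $\omega$ has a representation with at most $36\omega^3$ lengths, however many vertices it has.
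A linear bound is impossible, since the interval count can be quadratic in $\omega$.
We are not aware of any earlier bound that depends only on $\omega$.

We also address two old conjectures.
The first concerns the deletion of a vertex.
Graham suggested that this lowers the interval count by at most one.
Leibowitz, Assmann and Peck \cite{lap} found counterexamples, and Trotter \cite{trotter} conjectured that the drop can be arbitrarily large.
We prove this in a strong form: one vertex can account for a third of the interval count.
For interval orders we show that the interval count never changes by more than a constant factor.

The second conjecture, due to Fishburn \cite{fishburn}, says that interval count $k$ requires $3k-2$ vertices.
His lower bound $2k$ has, as far as we know, not been improved since 1985.
We raise it to $\frac{20}{7}k-2$.
The full conjecture remains open.

Section 2 contains the definitions and the earlier results.
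Section 3 contains our theorems and their proofs.

\section{Preliminary Remarks}
All graphs and orders are finite, and all intervals are non-empty and bounded.
For an interval $A$ we write $\ell(A)=\inf A$, $r(A)=\sup A$ and $|A|=r(A)-\ell(A)$.
For intervals $A$ and $B$ we write $A<B$ if every point of $A$ is smaller than every point of $B$.
When a representation $I$ is fixed, we abbreviate $\ell(I(v))$, $r(I(v))$ and $|I(v)|$ to $\ell(v)$, $r(v)$ and $|v|$.

The \textit{interval count} $\ic(G)$ of an interval graph $G$ is the least number of different lengths in a representation by closed intervals.
The \textit{mixed interval count} $\mic(G)$ is defined in the same way, but open and half-open intervals are allowed as well.
Thus $\mic(G)\leq \ic(G)$, and the mixed unit interval graphs of \cite{dlprs,joos} are the graphs with $\mic(G)=1$.

A partial order $P=(V,\prec)$ is an \textit{interval order} if there are closed intervals $I(v)$, $v\in V$, such that $u\prec v$ if and only if $I(u)<I(v)$.
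Its interval count $\ic(P)$ is the least number of lengths in such a representation.
The \textit{width} of $P$ is the clique number of its incomparability graph.
The number $\ic(G)$ is the minimum of $\ic(P)$ over the interval orders $P$ with incomparability graph $G$.
We prove our upper bounds on the interval count for orders, and our lower bounds for the mixed interval count of graphs.
In both cases this is the strongest version.

Let $\sigma(k)$ be the least number of elements of an interval order with interval count at least $k$.

\begin{thm}[Fishburn \cite{fishburn}, see also \cite{survey}]
For $k\geq 2$ we have $2k\leq \sigma(k)\leq 3k-2$, and $\sigma(k)=3k-2$ for $k\leq 7$.
\end{thm}

For the upper bound, take $k$ nested intervals and add a point between every two consecutive left endpoints and between every two consecutive right endpoints.

\begin{conj}[Fishburn \cite{fishburn}]\label{conjF}
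$\sigma(k)=3k-2$ for every $k$.
\end{conj}

Francis et al.\ \cite{fmos} verified Conjecture \ref{conjF} for trivially perfect orders and for split orders.

\begin{conj}[Trotter \cite{trotter}, see also \cite{survey}]\label{conjT}
The difference $\ic(G)-\ic(G-v)$ is unbounded over all interval graphs $G$ and vertices $v$.
\end{conj}

We use the \textit{canonical representation} of an interval order $P$ with $n$ elements \cite{fishburn}.
This is a representation $v\mapsto[a(v),b(v)]$ with endpoints in $\{1,\dots,m\}$, where $m$ is as small as possible.
Every $i\in\{1,\dots,m\}$ is both a left and a right endpoint, since otherwise $i$ could be dropped or merged with a neighboring position.
Hence the sets $C_i=\{v: a(v)\leq i\leq b(v)\}$ are the $m$ maximal cliques of the incomparability graph.
For each $j<i$ there is an element ending at $j$, and for each $j>i$ there is one starting at $j$.
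These $m-1$ elements are distinct and lie outside $C_i$.
Therefore
\begin{equation}\label{eqn}
n\geq m-1+|C_i| \qquad\text{for every } i.
\end{equation}

\section{Results}
We begin with a device that is used in both of our constructions.
It fixes the order of the endpoints in every representation, and it increases the clique number by at most two.

Let $\mathcal F$ be a finite non-empty family of closed intervals whose endpoints are multiples of $3$.
Choose an integer $N$ such that all of them lie in $[-N+3,N-3]$.
Let $H(\mathcal F)$ be the intersection graph of $\mathcal F$ together with the intervals $p_i=[i,i+1]$ for $-N\leq i<N$.
We call the $p_i$ the \textit{ruler}, and we call the endpoints of the members of $\mathcal F$ their \textit{nominal} endpoints.

\begin{lemma}\label{ruler}
Let $I$ be a representation of $H(\mathcal F)$ by intervals of arbitrary types.
After possibly reflecting $I$, the following holds.
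\begin{enumerate}[(a)]
\item $I(p_i)<I(p_j)$ whenever $j\geq i+2$.
\item If one nominal endpoint is strictly smaller than another, then the same is true of the corresponding endpoints in $I$.
\end{enumerate}
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{ruler}:}
For $i\leq N-3$, the set $T_i=\bigcup_{j\geq i+2}I(p_j)$ is an interval disjoint from $I(p_i)$, so it lies on one side of $I(p_i)$.
For $i\leq N-4$, the interval $I(p_i)\cup I(p_{i+1})$ is disjoint from $T_{i+1}\subseteq T_i$.
Hence the side is the same for $i$ and $i+1$, and (a) follows.

Choose $q(i)\in I(p_{i-1})\cap I(p_i)$ for $-N<i<N$.
By (a), $q$ is strictly increasing.
Let $x=[\alpha,\beta]\in\mathcal F$.
The interval $I(x)$ meets $I(p_{\alpha-1})$, and $I(p_{\alpha-1})<I(p_{\alpha+1})$, so $\ell(x)\leq q(\alpha+1)$.
Moreover, $I(x)$ is disjoint from the interval $I(p_{\alpha-3})\cup I(p_{\alpha-2})$.
It lies to the right of this interval, because $I(p_{\alpha-3})<I(p_{\alpha-1})$.
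So $\ell(x)\geq q(\alpha-1)$.
Symmetrically, $q(\beta-1)\leq r(x)\leq q(\beta+1)$.
Different nominal endpoints differ by at least $3$, and this gives (b).
$\Box$

\bigskip

Our first theorem relates the interval count to the clique number.

\begin{thm}\label{thmomega}
\begin{enumerate}[(a)]
\item Every interval order of width $\omega$, and hence every interval graph with clique number $\omega$, has interval count at most $36\omega^3$.
\item For every $h\geq 1$ there is an interval graph $G$ with clique number at most $4h+2$ and $\mic(G)\geq 2h^2$.
\end{enumerate}
\end{thm}

\noindent
\textit{Proof of Theorem \ref{thmomega} (a):}
Let $P=(V,\prec)$ have $n$ elements and width $\omega$.
Fix a representation $I$ by closed intervals with $2n$ distinct endpoints.
Every point lies in at most $\omega$ intervals.

We will assign a positive \textit{weight} $w(e)$ to every endpoint $e$.
Given the weights, place open intervals of lengths $w(e)$ side by side, in the order of the endpoints, and call them \textit{slots}.
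Moving each endpoint to an arbitrary point of its slot gives a representation of $P$.
Let $W(v)$ be the total weight of the endpoints in the interior of $I(v)$.
Then $v$ can be given any length in the open interval
\begin{equation}\label{range1}
\bigl(W(v),\; W(v)+w(\ell(v))+w(r(v))\bigr),
\end{equation}
independently of all other elements.
So it suffices to find weights for which $36\omega^3$ numbers meet all the intervals (\ref{range1}).

We divide $V$ into levels $A_1,A_2,\dots$, each of which covers everything that remains.
A decomposition of this kind underlies the coloring algorithm of Kierstead and Trotter \cite{kt}.
Here each level also takes all intervals that contain an endpoint of the previous level.

Let $A_0=\emptyset$ and $V_1=V$.
Suppose that $V_j\neq\emptyset$ is defined.
In each component of $\bigcup_{v\in V_j}I(v)$ choose points $z_0<z_1<\cdots$ as follows.
The point $z_0$ is the left end of the component.
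As long as $z_i$ is not its right end, $z_{i+1}$ is the largest right endpoint of an interval of $V_j$ that contains $z_i$.
Let $Z_j$ be the set of all chosen points.
An interval of $V_j$ that contains $z_i$ does not extend beyond $z_{i+1}$, so
\begin{equation}\label{two}
\text{every interval of $V_j$ contains at most two points of $Z_j$.}
\end{equation}
Let $A_j$ be the set of all $v\in V_j$ such that $I(v)$ contains a point of $Z_j$ or an endpoint of an interval of $A_{j-1}$.
Let $V_{j+1}=V_j\setminus A_j$.

Each $[z_i,z_{i+1}]$ lies in an interval of $A_j$.
Hence every point covered by $V_j$ is covered by $A_j$, and there are at most $\omega$ levels.
We say that the elements of $A_j$ and their endpoints have \textit{level} $j$.

\begin{claim}\label{c1}
If $v$ has level $j$, then $I(v)$ contains no endpoint of level at most $j-2$, and at most $2\omega-2$ endpoints of level $j-1$.
\end{claim}

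\noindent
\textit{Proof of Claim \ref{c1}:}
For $i\leq j-2$ we have $v\in V_{i+1}\setminus A_{i+1}$, which gives the first statement.
Let $u\in A_{j-1}$ have an endpoint in $I(v)$.
The interval $I(u)$ contains a point of $Z_{j-1}$ or an endpoint of level $j-2$, and $I(v)$ contains no such point.
Thus $I(u)\not\subseteq I(v)$.
It follows that $I(u)$ has exactly one endpoint in $I(v)$ and contains $\ell(v)$ or $r(v)$.
There are at most $2(\omega-1)$ such elements $u$.
$\Box$

\begin{claim}\label{c2}
Let $v$ have level $j$, and let $J\subseteq I(v)$ be an open interval that contains no endpoint of level $j-1$.
Then $J$ contains at most $6\omega$ endpoints of level $j$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c2}:}
Let $u\in A_j$ have an endpoint in $J$.
If $I(u)\subseteq J$, then $I(u)$ contains a point of $Z_j\cap J$.
By (\ref{two}) there are at most $2\omega$ such elements, and they contribute at most $4\omega$ endpoints.
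Otherwise $I(u)$ contains $\ell(J)$ or $r(J)$ and has only one endpoint in $J$.
These elements contribute at most $2\omega$ endpoints.
$\Box$

\bigskip

Now we define the weights.
Let $M_j=(48n\omega)^{-j}$.
Let $e$ be an endpoint of level $j$.
Suppose that there is a next endpoint $e'$ of level $j$ to the right of $e$, and that some interval of level $j+1$ contains both $e$ and $e'$.
In this case let $t(e)$ be the number of endpoints of level $j+1$ between $e$ and $e'$.
In all other cases let $t(e)=0$.
By Claim \ref{c2}, $0\leq t(e)\leq 6\omega$.
We set
$$w(e)=M_j-t(e)M_{j+1},$$
so that $\frac78M_j\leq w(e)\leq M_j$.

\begin{claim}\label{c3}
If $v$ has level $j$, then there are integers $a$ and $b$ with $0\leq a\leq 2\omega-2$ and $-6\omega\leq b\leq 12\omega$ such that
$$\bigl|W(v)-aM_{j-1}-bM_j\bigr|\leq \tfrac14M_j.$$
\end{claim}

\noindent
\textit{Proof of Claim \ref{c3}:}
Let $e_1<\dots<e_a$ be the endpoints of level $j-1$ in $I(v)$.
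By Claim \ref{c1}, $a\leq 2\omega-2$, and no endpoint of a smaller level contributes to $W(v)$.
Let $s$ be the number of endpoints of level $j$ in the interior of $I(v)$, and let $b=s-\sum_{i=1}^a t(e_i)$.
Then $W(v)-aM_{j-1}-bM_j$ is made up of the terms $-t(e)M_{j+1}$ for endpoints $e$ of level $j$ and of the weights of endpoints of larger level.
Its absolute value is at most $2n\cdot 6\omega M_{j+1}=\frac14M_j$.

It remains to bound $b$.
If $a=0$, then $0\leq b\leq 6\omega$ by Claim \ref{c2}.
Let $a\geq 1$.
For $i<a$, the interval $I(v)$ contains $e_i$ and $e_{i+1}$, so $t(e_i)$ is exactly the number of endpoints of level $j$ between them.
Hence $b$ equals the number of endpoints of level $j$ in $(\ell(v),e_1)\cup(e_a,r(v))$, minus $t(e_a)$.
By Claim \ref{c2}, $-6\omega\leq b\leq 12\omega$.
$\Box$

\bigskip

Both endpoints of $v$ have weight at least $\frac78M_j$.
By Claim \ref{c3}, the interval (\ref{range1}) therefore contains $aM_{j-1}+(b+1)M_j$.
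The number of triples $(j,a,b)$ is at most $\omega(2\omega-1)(18\omega+1)<36\omega^3$.
$\Box$

\bigskip

\noindent
\textit{Proof of Theorem \ref{thmomega} (b):}
Let $k=2h^2$.
For integers $i$ and $s$ with $1\leq s\leq h$, define the \textit{band interval}
$$B_{i,s}=\Bigl[i-\frac{s}{4h},\; i+1+\frac{s}{4h}\Bigr].$$
For fixed $i$, these $h$ intervals are strictly nested.
Every point lies in at most $2h$ band intervals.

We define \textit{patterns} recursively.
A pattern is a family of intervals, called \textit{long intervals}, together with a \textit{span} $[\alpha,\beta]$ with integer ends.
The \textit{band} of the pattern consists of the $B_{i,s}$ with $\alpha\leq i<\beta$.
The pattern of rank $0$ has a span of length $1$ and no long intervals.

Suppose that the pattern of rank $j-1$ is defined and that its span has length $n_{j-1}$.
Let
$$N_1=1,\qquad \lambda_i=N_i(n_{j-1}+2)+2,\qquad N_{i+1}=\lambda_i+1.$$
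The pattern of rank $j$ has $k$ new long intervals $Q_1<\dots<Q_k$ with integer endpoints, where $|Q_i|=\lambda_i$ and consecutive ones are at distance $1$.
Inside $Q_i$ we place $N_i$ translates of the pattern of rank $j-1$, with their spans at distance $2$ from their neighbors and from the ends of $Q_i$.
The new span is $[\ell(Q_1),r(Q_k)]$.

Let $\mathcal F$ consist of the long intervals and the band of the pattern of rank $2h$, all scaled by $12h$.
Let $G=H(\mathcal F)$.
Every point lies in at most $2h$ long intervals, $2h$ band intervals and two intervals of the ruler.
So $G$ has clique number at most $4h+2$.

Suppose that $G$ has a representation $I$, by intervals of arbitrary types, with fewer than $k$ lengths.
We may assume that $I$ is as in Lemma \ref{ruler}.

\begin{claim}\label{c4}
The band of each copy of the pattern of rank $j$ has at least $jh$ different lengths in $I$.
\end{claim}

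\noindent
\textit{Proof of Claim \ref{c4}:}
We use induction on $j$; the case $j=0$ is trivial.
Let $j\geq 1$.
Two of the $k$ intervals $Q_1,\dots,Q_k$ of the copy have the same length $L>0$ in $I$, say $Q_i$ and $Q_{i'}$ with $i<i'$.

Consider the $N_{i'}$ copies of rank $j-1$ inside $Q_{i'}$.
By Lemma \ref{ruler} (b), the convex hulls of their bands in $I$ are pairwise disjoint and lie in $I(Q_{i'})$.
One of these hulls has length at most $L/N_{i'}$.
By induction, the corresponding band has $(j-1)h$ different lengths, and all of them are at most $L/N_{i'}$.

Again by Lemma \ref{ruler} (b), $I(Q_i)$ is covered by $\lambda_i$ band intervals of the form $B_{x,1}$.
One of them has length at least $L/\lambda_i>L/N_{i'}$ in $I$.
For this $x$, the nested intervals $B_{x,1},\dots,B_{x,h}$ have $h$ further lengths.
$\Box$

\bigskip

For $j=2h$, Claim \ref{c4} gives $2h^2=k$ different lengths, a contradiction.
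$\Box$

\bigskip

We turn to the deletion of a vertex.
The next theorem proves Conjecture \ref{conjT}, both for $\ic$ and for $\mic$.

\begin{thm}\label{thmtrotter}
For every $k\geq 1$ there are an interval graph $G$ and a vertex $v$ such that
$$\mic(G)\geq 3k\qquad\text{and}\qquad \ic(G-v)\leq 2k+2.$$
\end{thm}

\noindent
\textit{Proof of Theorem \ref{thmtrotter}:}
Let $d=2k$ and $\lambda_i=6\cdot 4^i$.
Let $\mathcal F$ consist of the intervals
\begin{align*}
O_i&=[-\lambda_i/2,\;\lambda_i/2] && (1\leq i\leq d),\\
z_j&=[0,\lambda_j]\quad\text{and}\quad y_j=[0,\lambda_j+3] && (1\leq j\leq d),\\
D_{j,i}&=[2\lambda_j-\lambda_i/2,\;2\lambda_j+\lambda_i/2+3] && (1\leq i\leq j\leq d-1).
\end{align*}
The intervals $O_1,\dots,O_d$ are strictly nested, and $0$ is an interior point of $O_1$.
For each $j$, the intervals $D_{j,1},\dots,D_{j,j}$ are strictly nested and lie strictly between the right endpoints of $y_j$ and $z_{j+1}$.

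Let $G$ arise from $H(\mathcal F)$ by adding a vertex $v$ adjacent to $p_{-1}$, to all $O_i$ and to all $y_j$.
This is an interval graph: move the left endpoints of the $y_j$ to $-\frac13$ and assign $[-\frac23,-\frac13]$ to $v$.

To represent $G-v=H(\mathcal F)$ with few lengths, start from its defining intervals.
Subtract $3$ from every negative endpoint and from the left endpoint of every $z_j$.
This does not change which intervals lie to the left of which.
Afterwards $O_i$, $z_i$, $y_i$ and $D_{j,i}$ all have length $\lambda_i+3$, the interval $p_{-1}$ has length $4$, and the other intervals of the ruler have length $1$.
Hence $\ic(G-v)\leq d+2$.

Now let $I$ be a representation of $G$ by intervals of arbitrary types.
We may assume that its restriction to $G-v$ is as in Lemma \ref{ruler}.
From here on, all endpoints and lengths refer to $I$.
Let $g=|O_1|$.

\begin{claim}\label{c5}
We have $|z_j|<|y_j|$ for $1\leq j\leq d$.
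If $j<d$ and $|D_{j,j}|\geq g$, then also $|y_j|<|z_{j+1}|$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c5}:}
The interval $I(v)$ is disjoint from the interval $I(z_j)\cup I(p_1)$.
It meets $I(p_{-1})$, and $I(p_{-1})<I(p_1)$.
So $I(v)<I(z_j)$.
Since $v$ is adjacent to $y_j$, we obtain $\ell(y_j)\leq r(v)\leq \ell(z_j)$.
Lemma \ref{ruler} (b) gives $r(z_j)<r(y_j)$, and so $|z_j|<|y_j|$.

For the second statement, Lemma \ref{ruler} (b) shows that $\ell(y_j)$ and $\ell(z_{j+1})$ lie in the interior of $I(O_1)$, and that $I(D_{j,j})$ lies strictly between $r(y_j)$ and $r(z_{j+1})$.
Hence
$$|z_{j+1}|-|y_j|=\bigl(r(z_{j+1})-r(y_j)\bigr)-\bigl(\ell(z_{j+1})-\ell(y_j)\bigr)>|D_{j,j}|-g\geq 0. \qquad\Box$$

Let $t$ be the largest index $j\leq d-1$ with $|D_{j,j}|<g$, and let $t=0$ if there is none.
Then
$$|D_{t,1}|<\dots<|D_{t,t}|<|O_1|<\dots<|O_d|,$$
so $I$ has at least $d+t$ lengths.
On the other hand, if $t\geq 1$, then $I(D_{t,t})$ lies in the interior of $I(z_{t+1})$.
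Together with Claim \ref{c5} this gives
$$|D_{t,1}|<\dots<|D_{t,t}|<|z_{t+1}|<|y_{t+1}|<|z_{t+2}|<\dots<|z_d|<|y_d|,$$
so $I$ has at least $2d-t$ lengths.
The average of the two bounds is $\frac32d=3k$.
$\Box$

\bigskip

The two representations given in this proof induce the same order on $G-v$.
Hence there is also an interval order $P$ with $\ic(P)\geq 3k$ and $\ic(P-v)\leq 2k+2$.
For orders, this is best possible up to the constant factor.

\begin{prop}\label{propdel}
If $x$ is an element of an interval order $P$, then $\ic(P)\leq 4\ic(P-x)+1$.
\end{prop}

\noindent
\textit{Proof of Proposition \ref{propdel}:}
Take an optimal representation of $P-x$.
Let $D=\{y:y\prec x\}$ and $U=\{y:x\prec y\}$.

Suppose that $D\neq\emptyset$, and let $u\in D$ have the largest right endpoint $a=r(u)$.
Let $y,w$ be elements of $P-x$ with $y\notin D$ and $y\prec w$.
In an interval order, $u\prec x$ and $y\prec w$ imply $u\prec w$ or $y\prec x$.
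Hence $u\prec w$, that is, $\ell(w)>a$.

Add a large number $M$ to every left endpoint greater than $a$ and to the right endpoint of every element outside $D$.
By the previous paragraph, all relations $y\prec w$ are preserved.
No relation is created: if $\ell(w)\leq r(y)$ and $\ell(w)$ moves, then $r(y)>a$, so $r(y)$ moves too.
Every length stays the same or grows by $M$, so the number of lengths at most doubles.
Now the right endpoints of $D$ are smaller than all other right endpoints.

If $U\neq\emptyset$, we apply the mirror image of this operation to $U$.
It keeps the order of the right endpoints and again at most doubles the number of lengths.
Afterwards the left endpoints of $U$ are greater than all other left endpoints.

Finally, give $x$ an interval that starts just after the last right endpoint of $D$ and ends just before the first left endpoint of $U$.
If $D$ or $U$ is empty, let the interval extend beyond all others on that side.
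The result represents $P$.
$\Box$

\bigskip

It remains to bound the interval count in terms of the number of elements.
Let $P$ be an interval order with canonical representation $v\mapsto[a(v),b(v)]$ on $\{1,\dots,m\}$.
The \textit{size} of $v$ is $b(v)-a(v)+1$.
A set of elements is \textit{sparse} if their sizes differ pairwise by at least $2$.
For an integer $s$ with $0\leq s<m/2$, let
$$P_s=\{v: s+1\leq a(v)\text{ and } b(v)\leq m-s\}.$$

\begin{lemma}\label{sparse}
The set $P_s$ contains a sparse set of at least $\ic(P)-s$ elements.
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{sparse}:}
We will choose numbers $q_0<p_1<q_1<\dots<p_m<q_m$.
Any choice of
$$\ell(v)\in(q_{a(v)-1},\,p_{a(v)})\qquad\text{and}\qquad r(v)\in(p_{b(v)},\,q_{b(v)})$$
then represents $P$.
Indeed, $b(u)<a(v)$ implies $r(u)<\ell(v)$, and $a(v)\leq b(u)$ implies $\ell(v)<r(u)$.
So $v$ can be given any length in
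\begin{equation}\label{range2}
\bigl(p_{b(v)}-p_{a(v)},\; q_{b(v)}-q_{a(v)-1}\bigr),
\end{equation}
independently of all other elements.

We first deal with $P_s$.
Let $\epsilon=1/(m+1)$.
Put $q_i=i$ for $s\leq i\leq m-s$, and $p_i=(1-\epsilon)i$ for $s<i\leq m-s$.
For $v\in P_s$ of size $t$, the interval (\ref{range2}) is $((1-\epsilon)(t-1),\,t)$.
It contains $t-\epsilon/2$, and for $t\geq 2$ it also contains $t-1-\epsilon/2$.

Let $t_1$ be the smallest size in $P_s$, and let $t_{i+1}$ be the smallest size in $P_s$ that is at least $t_i+2$.
Say that this produces $t_1,\dots,t_f$, where $f=0$ if $P_s$ is empty.
Then $P_s$ contains a sparse set of $f$ elements.
Every element of $P_s$ has size $t_i$ or $t_i+1$ for some $i$, and can be given the length $t_i-\epsilon/2$.

Now we move outwards, for $j=s,s-1,\dots,1$.
Choose any $p_j<q_j$ and any $p_{m+1-j}>q_{m-j}$.
Choose $\Lambda_j>p_{m+1-j}-p_j$, and put
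$$q_{j-1}=p_j-\Lambda_j\qquad\text{and}\qquad q_{m+1-j}=p_{m+1-j}+\Lambda_j.$$
Every $v\in P_{j-1}\setminus P_j$ has $a(v)=j$ or $b(v)=m+1-j$, so its interval (\ref{range2}) contains $\Lambda_j$.
Altogether we have used at most $f+s$ lengths, and hence $f\geq\ic(P)-s$.
$\Box$

\bigskip

The case $s=0$ gives $\ic(P)\leq\lceil m/2\rceil$.
This has the strength of Fishburn's lower bound on $\sigma(k)$, and we claim no novelty for it.
The improvement comes from applying Lemma \ref{sparse} at three scales, where it yields disjoint subsets of one clique.

\begin{thm}\label{thmn}
Every interval order with $n$ elements, and hence every interval graph with $n$ vertices, has interval count at most $\frac{7}{20}(n+2)$.
Consequently,
$$\tfrac{20}{7}k-2\leq\sigma(k)\leq 3k-2.$$
\end{thm}

\noindent
\textit{Proof of Theorem \ref{thmn}:}
Let $k=\ic(P)$ and $R=\lceil m/2\rceil$.
Recall that $k\leq R$.
For an integer $\rho$, let $\rho'=\lfloor\rho/2\rfloor$ if $m$ is odd, and let $\rho'=\lceil\rho/2\rceil$ if $m$ is even.

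\begin{claim}\label{c6}
For $0\leq\rho\leq R$, the clique $C_R$ contains at least $k-R+\rho-\rho'$ elements whose size lies in $(2\rho',2\rho]$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c6}:}
For $\rho=0$ this follows from $k\leq R$.
Let $\rho\geq 1$ and $s=R-\rho$.
Among the positions $s+1,\dots,m-s$, there are $\rho-1$ to the left of $R$.
To the right of $R$ there are $\rho-1$ if $m$ is odd and $\rho$ if $m$ is even.
So every element of $P_s$ has size at most $2\rho$, and every element of $P_s\setminus C_R$ has size at most $2\rho'$.
By Lemma \ref{sparse}, $P_s$ contains a sparse set of at least $k-R+\rho$ elements.
At most $\rho'$ of these have size at most $2\rho'$.
$\Box$

\bigskip

Let $\rho_0=R$ and $\rho_{i+1}=\rho_i'$.
The ranges $(2\rho_{i+1},2\rho_i]$ are pairwise disjoint.
Adding the bounds of Claim \ref{c6} for $\rho_0,\dots,\rho_{j-1}$ gives
$$|C_R|\geq j(k-R)+R-\rho_j.$$
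If $m$ is odd, then $m-1=2R-2$ and $\rho_j\leq R/2^j$.
If $m$ is even, then $m-1=2R-1$ and $\rho_j\leq R/2^j+1$.
In both cases, (\ref{eqn}) yields
$$n+2\geq jk+(3-j-2^{-j})R.$$
For $j=2$ and $j=3$ this reads
\begin{equation}\label{final}
n+2\geq 2k+\tfrac34R\qquad\text{and}\qquad n+2\geq 3k-\tfrac18R.
\end{equation}
Adding six times the second inequality to the first gives $7(n+2)\geq 20k$.
$\Box$

\bigskip

The proof also restricts where a counterexample to Conjecture \ref{conjF} could lie.

\begin{coro}\label{corF}
Let $P$ be an interval order with $n$ elements and $m$ maximal antichains.
If $m\leq\frac23n$ or $m>\frac89n$, then $n\geq 3\ic(P)-2$.
\end{coro}

\noindent
\textit{Proof of Corollary \ref{corF}:}
Let $k=\ic(P)$.
If $m\leq\frac23n$, then $3k\leq\frac32(m+1)\leq n+\frac32$.
If $m>\frac89n$, then $R>\frac49n$, and the first inequality in (\ref{final}) gives $3k<n+3$.
$\Box$

\bigskip

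We have not proved Conjecture \ref{conjF} in the range $\frac23n<m\leq\frac89n$.
We also do not know where between $2$ and $3$ the correct exponent in Theorem \ref{thmomega} lies.

\end{document}
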